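# Provably Compact Neural Network Quantum States for Arbitrarily High Excited States of the Nonlinear Schrödinger Equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Neural network quantum states have been used to compute low-lying excited states of the nonlinear Schrödinger equation, but without guarantees on convergence, error or network size. We prove all three for the repulsive Gross-Pitaevskii equation in a 1D harmonic trap. Given a node number $n$, a coupling $g$ and a tolerance $\varepsilon$, a deterministic algorithm returns a tanh network that is uniformly $\varepsilon$-close to an exact $n$-node state whose coupling matches $g$ to relative accuracy $\varepsilon$. The running time and the number of parameters are polynomial in $\log n$, $|\log g|$ and $\log(1/\varepsilon)$. No initial guess or lower state is needed. The compression has a simple origin: on a few blocks, the node positions and slopes are polynomials in the node index, up to exponentially small errors.

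## I. Introduction

Excited states of the nonlinear Schrödinger equation (NLSE) describe trains of dark solitons in trapped condensates [1] and serve as initial data in studies of spatiotemporal chaos [2]. They are saddle points of the energy and are not mutually orthogonal, which makes them much harder to compute than the ground state.

Gradient methods come with global convergence theorems for the ground state [3]. For excited states one uses continuation [4], shifted inverse iteration [5] or constrained gentlest ascent dynamics [6]. The last two have local guarantees. All three use a grid or basis that resolves every node, so their cost is at least linear in the node number $n$. Solvers whose cost does not grow with the number of oscillations exist for linear equations [7], but they rely on superposition.

Zhao and Yan [8] introduced neural network quantum states (NNQS) for excited states of the Gross-Pitaevskii equation (GPE); see also Ref. [9]. With overlap penalties and continuation in the coupling, they reached $n\le9$ and $g\le100$. They then fitted the state $n=9$, $g=100$ by a tanh network with 46 parameters. They gave no convergence or error bound, and it remained open how such a network must grow with $n$, $g$ and the accuracy. Rigorous exponential approximation rates are known for NLSE ground states at fixed coupling [10] and for linear singularly perturbed problems [11].

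Here we show that, for the model of Ref. [8], the network size and the cost of finding it are both polylogarithmic in all three parameters. To our knowledge, this is the first method for these states whose proven cost is sublinear in $n$. The main difficulty is uniformity in $g$. At strong coupling the solution runs close to a separatrix, where ordinary averaging breaks down.

Section II states the result and develops two numerical tools. Section III constructs the stationary states. Section IV derives their analytical form and the network. The work is entirely analytical, and no simulations are reported.

## II. Numerical Methods

### A. Setting and main result

We study

$$\mu\psi=-\tfrac12\psi''+\tfrac12x^2\psi+g\psi^3,\qquad \int\psi^2dx=1,\qquad g>0. \tag{1}$$

An *$n$-node state* is a real decaying solution with $n$ zeros that is positive at large $x$ and, as in Ref. [8], is even or odd.

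**Theorem.** Let $n\ge1$, $g>0$, $0<\varepsilon<1/2$ and $\Lambda=\ln[(n+g+g^{-1})/\varepsilon]$.

(a) Given only $n$, $g$ and $\varepsilon$, a deterministic algorithm uses $\Lambda^{O(1)}$ bit operations to return a number $\tilde\mu$ and a tanh multilayer perceptron $\psi_{\rm NN}$ with $\Lambda^{O(1)}$ parameters. There is an exact $n$-node state $\psi$, with chemical potential $\tilde\mu$ and coupling $\tilde g$, such that

$$|\tilde g-g|\le\varepsilon g,\qquad \sup_{x\in\mathbb R}|\psi_{\rm NN}(x)-\psi(x)|\le\varepsilon .$$

(b) Every $n$-node state with coupling exactly $g$ is uniformly within $\varepsilon$ of a tanh network with $\Lambda^{O(1)}$ parameters.

All exponents are absolute constants. Setting $u=\sqrt{2g}\,\psi$ and $\lambda=2\mu$ gives

$$u''+qu-u^3=0,\qquad q=\lambda-x^2,\qquad N=\int u^2dx=2g. \tag{2}$$

We take $\lambda\ge3$ and write $R=\sqrt\lambda$ and $L=\ln\lambda$. The letters $c,C$ denote absolute positive constants. The integer $M\ge L$ sets the precision, and "poly" denotes a polynomial in $\lambda$ and $M$. An error ${\rm poly}\cdot2^{-cM}$ becomes $2^{-M}$ when $M$ is enlarged by a constant factor. Numerical inputs are dyadic numbers with $M^{O(1)}$ digits.

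### B. Variational method

We shoot inward from the outermost node $z\ge0$. The lobe beyond $z$ is the nonnegative minimizer $u$ of

$$\mathcal E[\phi]=\int_z^\infty\left(\phi'^2-q\phi^2+\tfrac12\phi^4\right)dx,\qquad\phi(z)=0 .$$

Let $\lambda_D(z)$ be the lowest Dirichlet eigenvalue of $-\partial_x^2+x^2$ on $(z,\infty)$, and define $z_*$ by $\lambda_D(z_*)=\lambda$. The functional is strictly convex in the density [12]. For $z<z_*$, $u$ is the only positive decaying solution vanishing at $z$. For $z\ge z_*$, $u=0$. In both cases $\mathcal A=-\partial_x^2-q+u^2\ge0$ on $(z,\infty)$.

Comparison with the Airy problem gives $\lambda_D(z)\ge z^2+2(2z)^{2/3}$. Treating $z_*^2\le\lambda/2$ and $z_*^2\ge\lambda/2$ separately, we find $q(z_*)\ge1.04\lambda^{1/3}$. We call $z\ge0$ *admissible* if $q(z)\ge\lambda^{1/3}$. Then

$$q\ge1,\qquad x\le q^{3/2}\qquad\text{on }[0,z]. \tag{3}$$

The local energy $H=\frac12u'^2+\frac12qu^2-\frac14u^4$ obeys $H'=-xu^2$. Hence

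$$P:=u'(z)^2=\int_z^\infty2xu^2\,dx .$$

We need three pointwise bounds on the lobe:

$$u\le R,\qquad u(x)\le R\,e^{-(x-R)|q(x)|^{1/2}/4}\quad(x>R), \tag{4}$$

$$u(x)^2\le\max_{|y-x|\le\ell}|q(y)|+8\ell^{-2}, \tag{5}$$

$$u(x)^2\ge\min_{|y-x|\le\pi/2k}q(y)-k^2 . \tag{6}$$

Equation (4) follows from the maximum principle, since $-q\ge|q(x)|/4$ beyond $(x+R)/2$. For Eq. (5), evaluate Eq. (2) at a maximum of $u(y)[\ell^2-(y-x)^2]$. For Eq. (6), which requires $u>0$ on the window, evaluate it at a minimum of $u(y)/\cos k(y-x)$.

Let $d(x)=\min(|x-z|,|x-R|)$, and let $c_1$ be a small constant. Choose a rational mesh from $z$ to just beyond $R+M$. The element starting at $x$ has length between $\frac12$ and $1$ times $c_1\max(d(x),1/\lambda)/M$. There are $O(M\ln(\lambda M))$ elements.

**Lemma 1.** There is a continuous piecewise polynomial $\tilde u$ of degree $3M+2$, vanishing at both ends of the mesh, with $|\tilde u-u|+|\tilde u'-u'|\le{\rm poly}\cdot2^{-M}$.

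*Proof.* It suffices to approximate $u$ to this accuracy on each element $I$ by a polynomial $p$ of degree $M$. We then solve $\tilde u''=p^3-qp$ with the endpoint values of $u$. The value at the last mesh point is replaced by zero, as Eq. (4) allows.

Let $x$ be the left end of $I$, and put $\ell=(|q(x)|+\lambda^{1/3})^{-1/2}$. Then $|q|\le C\ell^{-2}$ within complex distance $2\ell$ of $x$. Equations (5) and (2) give $u(x)\le C/\ell$ and $|u'(x)|\le C/\ell^2$. By Picard iteration, $u$ is holomorphic and bounded by $C/\ell$ on a disc of radius $c_2\ell$. If $|I|\le c_2\ell/2$, the Taylor polynomial suffices. This includes all elements with $d\le1/\lambda$.

Otherwise $d/\ell\ge c_2M/2c_1$. Since $d\le|q|/R$, this forces $|q(x)|\ge\lambda^{1/3}$. For small $c_1$ we then have $\tau:=d|q(x)|^{1/2}/90\ge M+4$. If $x>R$, Eq. (4) allows $p=0$.

If $x<R$, write $u(y)=q(x)^{1/2}U(t)$ with $t=q(x)^{1/2}(y-x)$. Then $U''+QU-U^3=0$, where $Q=q(y)/q(x)$. Because $q(x)\ge Rd$, we have $|Q-1|\le0.1$ for complex $|t|\le3\tau$. Equation (6) gives $U\ge0.8$ for real $|t|\le2\tau$.

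For a complex shift $|\sigma|<\tau$, solve

$$V''+Q(t+\sigma)V-V^3=0,\qquad V(\pm\tau)=1 .$$

With $V=1+\phi$, this reads

$$\phi=(2-\partial_t^2)^{-1}\left[(Q-1)(1+\phi)-3\phi^2-\phi^3\right].$$

The inverse has supremum norm at most $1/2$, so this is a contraction on $|\phi|\le0.1$. Thus $V(0;\sigma)$ is bounded and holomorphic in $\sigma$.

For real $\sigma$, the difference $W=U(t+\sigma)-V$ obeys $W''=(U^2+UV+V^2-Q)W$. The bracket is at least $1$, so $|U(\sigma)-V(0;\sigma)|\le(R+1)/\cosh\tau$. The element corresponds to $0\le\sigma\le\tau/2$, and the Taylor polynomial of $V(0;\sigma)$ provides $p$. ∎

**Proposition 1.** For admissible $z$, the quantities $P$, $\int_z^\infty u^2$ and $u(x)$ for $x\ge z$ can be computed to accuracy $2^{-M}$ in $M^{O(1)}$ operations. Changing $(z,\lambda)$ by $\delta\le1$ changes them by at most $\lambda^{O(1)}\delta^c$.

*Proof.* We use a density-matrix relaxation, as in Ref. [13]. Let $\phi_i$ be the nodal basis of the space in Lemma 1, which has dimension $M^{O(1)}$. For a positive semidefinite matrix $\Gamma$, put $\rho_\Gamma=\sum\Gamma_{ik}\phi_i\phi_k$ and

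$$\mathcal E(\Gamma)=\sum\Gamma_{ik}\int(\phi_i'\phi_k'-q\phi_i\phi_k)+\tfrac12\int\rho_\Gamma^2 .$$

Since $\mathcal E[u]=-\frac12\int u^4$,

$$\mathcal E(\Gamma)-\mathcal E[u]=\sum\Gamma_{ik}\langle\phi_i,\mathcal A\phi_k\rangle+\tfrac12\|\rho_\Gamma-u^2\|_2^2\ \ge\ \tfrac12\|\rho_\Gamma-u^2\|_2^2 . \tag{7}$$

The rank-one matrix of $\tilde u$ has trace at most poly and makes the left side at most ${\rm poly}\cdot2^{-M}$.

The ellipsoid method minimizes a rational convex quadratic over $\{\Gamma\succeq0,\ {\rm tr}\,\Gamma\le{\rm poly}\}$ in time polynomial in the input length and the number of digits required [14]. It therefore yields $\|\rho_\Gamma-u^2\|_2\le{\rm poly}\cdot2^{-M/2}$. This determines $P$ and the mass. It also determines $u$ pointwise, because $\rho_\Gamma-\tilde u^2$ is a piecewise polynomial, whose supremum is at most poly times its $L^2$ norm.

For two parameter pairs, translate both lobes to a common half-line. Apply Eq. (7) to each with the other as trial function, and add. This gives

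$$\|u_1^2-u_2^2\|_2^2\le\int|q_1-q_2|(u_1^2+u_2^2)\le\lambda^{O(1)}\delta .$$

The continuity claim follows from Eq. (4) and $|u'|\le\lambda^{O(1)}$. ∎

### C. Extrapolation of a near-identity map

The second tool skips many nodes at once. The idea belongs to multirevolution methods [15], and the estimate is of the type proved by Neishtadt and by Gelfreich and Vieiro [16]. We write $\Delta a_k=a_{k+1}-a_k$ and use maximum norms.

**Lemma 2.** Let a map $T$ and a function $\phi$ be holomorphic on the unit polydisc, with $\|T-{\rm id}\|\le\eta$. Let $m\eta\le1/22$, $|\xi|\le1/4$ and $a_k=\phi(T^k\xi)$. Then, for $0\le k\le m$,

$$\Big|a_k-\sum_{r<M}\binom kr\Delta^ra_0\Big|\le2^{-M}\|\phi\| . \tag{8}$$

*Proof.* For $k<M$, Newton's formula is exact. Otherwise $M\eta\le1/22$. By Cauchy's estimate, replacing $\phi$ by $\phi\circ T-\phi$ and reducing the radius by $1/2M$ multiplies the norm by at most $4M\eta$. The orbit stays within radius $1/2$, so $|\Delta^Ma_i|\le(4M\eta)^M\|\phi\|$. The remainder is

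$$\sum_{i=0}^{k-M}\binom{k-1-i}{M-1}\Delta^Ma_i .$$

Its modulus is at most $\binom kM(4M\eta)^M\|\phi\|\le(4ek\eta)^M\|\phi\|\le2^{-M}\|\phi\|$. ∎

Thus at most $M$ iterates determine all $m$. Partial sums of $a_k$ follow by replacing $\binom kr$ with $\binom k{r+1}$. Errors in the iterates are amplified by at most $(2m+1)^M$, which costs $O(M\ln m)$ guard digits.

## III. Stationary Solutions

### A. Inner lobes

For the first excited state $z=0$, and Proposition 1 already gives the profile at given $\lambda$. For higher states we continue the lobe inward as $u=\sqrt P\,v$, where

$$v''+qv-Pv^3=0,\qquad v(z)=0,\qquad v'(z)=1. \tag{9}$$

This also makes sense when $P=0$. Let $z=x_0>x_1>\dots$ be the nonnegative zeros of $v$, and let the index $j$ denote evaluation at $x_j$. Define

$$P_j=u'(x_j)^2,\qquad\omega_j=x_j\sqrt{q_j},\qquad D=\tfrac14q^2-H=\tfrac14(q-u^2)^2-\tfrac12u'^2 .$$

The quantity $D$ is the energy distance from the local separatrix.

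**Lemma 3.** For admissible $z$, the solution exists on $[0,z]$ and satisfies $u^2<q$ and $1/256\le D\le\lambda^2/4$ there. Moreover,

$$D_{j+1}-D_j\ge\omega_{j+1}/16,\qquad x_j-x_{j+1}\ge\pi/\sqrt{q_{j+1}} . \tag{10}$$

Every nodeless interval in $[0,x_j]$ has length at most $C_0L/\sqrt{q_j}$.

*Proof.* Suppose $P>0$. At the maximum $x_c$ of the outer lobe, $u^2\le q$. Equality would give $u'=u''=0<u'''$, which is impossible at a maximum. Hence $D(x_c)>0$.

Since $D'=-x(q-u^2)$, $D$ grows inward while $u^2<q$. In turn, $D>0$ excludes $u^2=q$. Both inequalities therefore hold on $[0,x_c]$, and so does $u'^2\le q^2/2$. Also $H\ge0$ gives $D\le\lambda^2/4$.

Sturm comparison gives the spacing in Eq. (10), as well as $x_c-z\ge\pi/(2\sqrt{q_0})$. On $[x_j,\,x_j+1/(8\sqrt{q_j})]$ we have $u^2\le q_j/128$ and, by Eq. (3), $q\ge47q_j/64$. Hence $q-u^2\ge q_j/2$ there. Integrating $D'$ over this interval gives a gain of at least $\omega_j/16+1/256$. This proves the remaining bounds on $D$. For $P=0$ we have $D=q^2/4$, and the same estimates hold.

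On a nodeless interval, $y=-v'/v$ satisfies $y'=y^2+q-u^2$. Either $q-u^2\ge q/2$, or $u^2\ge q/2$ and then $(q-u^2)^2=4D+2u^2y^2\ge4D+qy^2$. The length is therefore at most

$$\int_{\mathbb R}\frac{dy}{y^2+q_j/2}+\int_{\mathbb R}\frac{dy}{y^2+(1/64+q_jy^2)^{1/2}}\le\frac{C_0L}{\sqrt{q_j}} .\qquad∎$$

### B. The node-to-node map

Start Eq. (9) at a point $x$ with parameters $P,\lambda'$, and let $x_+$ be the next zero inward. The map

$$T(x,P,\lambda')=\big(x_+,\;Pv'(x_+)^2,\;\lambda'\big)$$

sends each node to the next. The following estimate shows that $T$ is close to the identity uniformly in $n$ and $g$. Put $s_j=\min(D_j/\omega_j,\ \omega_j)$.

**Lemma 4.** There is an absolute $\kappa>0$ such that, for a sufficiently large constant $C_1$ and $K=C_1L$, the following holds. If $s_j\ge K/2$, then $T$ is holomorphic on the polydisc

$$|x-x_j|<\kappa s_j/\sqrt{q_j},\qquad|P-P_j|<\kappa s_j\omega_j,\qquad|\lambda'-\lambda|<\kappa D_j/q_j .$$

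After rescaling this to the unit polydisc, $\|T-{\rm id}\|\le CL/\kappa s_j$, with $C$ independent of $C_1$. The lobe mass $\int_{x_+}^xPv^2$ is holomorphic there and bounded by $\lambda^{O(1)}$.

*Proof.* Put $V(t)=-\sqrt{q_j}\,v(x-t/\sqrt{q_j})$. Then

$$V''+QV-\beta V^3=0,\qquad V(0)=0,\qquad V'(0)=1,$$

with $Q=[\lambda'-(x-t/\sqrt{q_j})^2]/q_j$ and $\beta=P/q_j^2$. Let $V_0$ be the solution for $Q=1$ and $\beta_0=P_j/q_j^2$. Set $\gamma=1-2\beta_0=4D_j/q_j^2$.

The first integral is $V_0'^2=(1-aV_0^2)(1-bV_0^2)$, with $a,b=(1\pm\sqrt\gamma)/2$. Hence $V_0^2\le2$ and $\beta_0V_0^2\le1$. The next zero is $t_0=2\mathsf K(k)/\sqrt a$, where $\mathsf K$ is the complete elliptic integral and $k'^2=1-k^2=\sqrt\gamma/a$. The inequality $\mathsf K(k)\le\pi/2-\ln k'$ [17] gives

$$e^{\sqrt2t_0}\le e^{2\pi}/\gamma,\qquad t_0\le CL . \tag{11}$$

For large $C_1$ we have $t_0+1\le\kappa s_j$. Using $s_j\omega_j\le D_j$ and $s_j^2\le D_j$, we obtain

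$$|Q-1|+|\beta-\beta_0|\le3\kappa\gamma\qquad(|t|\le t_0+1).$$

Since $|3\beta_0V_0^2-1|\le2$, the difference $W=V-V_0$ satisfies $|W''|\le2|W|+C(\kappa\gamma+|W|^2)$ for real $t\le t_0$, as long as $|W|\le1$. Therefore

$$|W(t)|\le C\int_0^te^{\sqrt2(t-t')}\left(\kappa\gamma+|W(t')|^2\right)dt' .$$

By Eq. (11), $\kappa\gamma e^{\sqrt2t}\le C\kappa$ on $[0,t_0]$. For small $\kappa$, a continuity argument absorbs the quadratic term and gives

$$|W|+|W'|\le C\kappa\gamma e^{\sqrt2t}\le C\kappa .$$

The growth rate $\sqrt2$ thus exactly matches the logarithmic divergence of the period at the separatrix.

The bound $|W|\le C\kappa$ extends to a complex disc of fixed radius about $t_0$, where $V_0'(t_0)=-1$. By Rouché's theorem, $V$ has one simple zero in this disc, and it depends holomorphically on the data. For real data it is the first positive zero, because $V_0$ is concave with end slopes $\pm1$.

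Finally, $|x_+-x|\le CL/\sqrt{q_j}$. Along the path, $|Pv^2|\le Cq_j$ and $|y|\le2x_j$. The identity $H'=-xu^2$ then gives

$$|P_+-P|=\Big|\int_{x_+}^x2yPv^2dy\Big|\le CL\omega_j .$$

Dividing by the radii proves the bound on $T-{\rm id}$. The mass is bounded in the same way. ∎

### C. Marching to the trap center

Define a continuous angle by $(v,-v')=r(\sin\theta,\cos\theta)$ with $\theta(z)=\pi$. It increases inward and equals $(j+1)\pi$ at $x_j$. Put $\Theta(z,\lambda)=\theta(0)$ and $N(z,\lambda)=2\int_0^\infty u^2$.

**Proposition 2.** For admissible $z$, the quantities $\Theta$, $N$ and $u(x)$ for $x\ge0$ can be computed to accuracy $2^{-M}$ in $M^{O(1)}$ operations. Changing $(z,\lambda)$ by $\delta\le1$ changes them by at most $\exp(L^{O(1)})\,\delta^c$.

*Proof. Direct integration.* Within distance $O(L/\sqrt{q_j})$ inward of $x_j$, Eq. (3) gives $q\le CLq_j$. Since $u^2<q$ and $u'^2\le q^2/2$, the solution is holomorphic on discs of radius $c/\sqrt{Lq_j}$. So $O(L^{3/2})$ geometrically convergent Taylor steps cover this distance. By Gronwall's inequality, errors grow by at most $\exp(CL^{3/2})$.

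Normalize $v$ by $v'(x_j)=1$. The energy $E=v'^2+qv^2-\frac12P_jv^4$ obeys $0\le-E'\le4xE/q$, so $1\le E\le\lambda^2$ on $[0,x_j]$. It follows that $|v'|\ge1$ at nodes and $r^2\ge1/\lambda$ everywhere. Also, $|v|$ is concave between nodes. The next node, found by bisection, and the angle are therefore as well conditioned as $v$, up to factors $\lambda^{O(1)}$.

*Stages.* Start from $(z,P)$, given by Proposition 1. At node $j$, use estimates $\tilde\omega,\tilde s$ of $\omega_j,s_j$ that are correct within a factor of two.

- If $\tilde\omega<K$, integrate directly to $x=0$ and stop.
- Otherwise, advance by $m=\max(1,\lfloor\tilde s/K\rfloor)$ nodes. For $m=1$, integrate directly. For $m\ge2$, compute at most $M$ iterates of $T$ and apply Lemma 2 to $x$, $P$ and the lobe mass.

In the last case $m\le2s_j/K$, so Lemma 4 gives $m\eta\le1/22$ for large $C_1$.

*Number of stages.* In any stage that advances, $s_j/4K\le m\le2\omega_j/K$. Lemma 3 then gives $x_{j+m}\ge x_j/2$ for large $C_1$. Also $q_{j+m}\le CLq_j$. By Eq. (10),

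$$D_{j+m}-D_j\ge m\omega_j/32,\qquad x_j-x_{j+m}\ge cm/\sqrt{Lq_j}.$$

If $s_j=D_j/\omega_j$, then $D$ grows by a factor of at least $1+c/L$. If $s_j=\omega_j$, then $x$ shrinks by a factor of at most $1-cL^{-3/2}$. Until the march stops, $1/256\le D\le\lambda^2/4$ and $1/R\le x\le R$. There are therefore only $O(L^{5/2})$ stages, whatever the precision.

*Errors.* Each stage, with $m$ fixed, is a Lipschitz function of $(x,P,\lambda)$ with constant $\exp(L^{O(1)})$, on a ball of radius $\exp(-L^{O(1)})$ about the exact data. For $m=1$ this was shown above. For $m\ge2$ it is Cauchy's estimate for $T^k$, $k\le m$, on the polydisc of radius $1/4$.

The whole march thus amplifies errors by at most $\exp(L^{O(1)})$, which $L^{O(1)}$ additional digits absorb. The same bound and Proposition 1 give the continuity claim for $\delta\le\exp(-L^{O(1)})$. For larger $\delta$ it is trivial.

To evaluate $u(x)$ for $x<z$, locate the stage containing $x$ and find the adjacent node by binary search in Eq. (8). Then integrate directly from that node. ∎

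### D. Higher excited states

The $n$-node states correspond exactly to the solutions $z<z_*$ of

$$\Theta(z,\lambda)=(n+1)\pi/2 . \tag{12}$$

This equation can be solved by bisection because of the following bound. Its proof combines Durand's integral for Hermite functions [18] with the log-convexity idea used by Heinz for nonlinear Sturm-Liouville problems [19].

**Lemma 5.** For admissible $z\ne0,z_*$, we have $\partial_z\Theta\ge c\lambda^{-3/2}$.

*Proof.* Let

$$f(x)=\int_0^\infty\frac{e^{-\lambda t+x^2\tanh t}}{\sqrt{\sinh2t}}\,dt .$$

Applying $\partial_x^3+4q\partial_x+2q'$ to the integrand gives $-8x\,\partial_t(\tanh t\times\text{integrand})$. Hence

$$f'''+4qf'+2q'f=0 .$$

The function $f$ is even, positive and log-convex, with $f''>0$. The integral also gives

$$f(z)\le\sqrt{\pi/2q(z)}\le2,\qquad c\lambda^{-3/2}\le\tfrac12f''(0)\le f(0).$$

The expression $\chi=\frac12ff''-\frac14f'^2+qf^2$ is constant, and its value at $x=0$ is positive.

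Let $z<z_*$. The linearized operator $\mathcal A+2u^2$ is strictly positive on $(z,\infty)$, so $w=\partial_zu$ exists by the implicit function theorem. It solves $w''=(3u^2-q)w$ with $w(z)=-u'(z)$, and it decays at infinity. By the same positivity, $w<0$ on $[z,\infty)$. Define

$$\zeta=(fu)',\qquad B=uw'-u'w,\qquad Y=\zeta w'-\zeta'w+\tfrac32f''uw,$$

$$G=fu'^2-f'uu'+\tfrac12f''u^2+fu^2(q-u^2)=f\Big(u'-\frac{f'u}{2f}\Big)^2+\frac{\chi u^2}{f}-fu^4 .$$

Substituting the equations for $u$, $w$ and $f$ gives

$$B'=2u^3w,\qquad G'=-2u^3\zeta,\qquad Y'=\tfrac32f''B,\qquad uY=\zeta B+Gw . \tag{13}$$

On $[z,\infty)$, $B$ decreases to zero, so $B>0$. Hence $Y$ increases, and the negative increasing function $w/u$ is bounded at infinity. For large $x$ this gives $B/u\le{\rm const}\int_x^\infty u^3$, while $G\ge-fu^4$ gives

$$Y\le\zeta B/u+fu^4|w/u| .$$

The right side tends to zero, because $f,f'=O(xe^{x^2})$ and $u,u'=O(e^{-x^2/3})$. Thus $Y(z)<0$.

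On $[0,z]$ we have $G>0$, because $u^2<q$ and $f'^2\le ff''$. For $b=B/G$, Eq. (13) becomes

$$b'=2u^4Y/G^2,\qquad Y'=\tfrac32f''G\,b,\qquad b(z)=1/f(z).$$

Moving inward, $Y$ stays negative and $b$ increases. At $x=0$ we therefore get

$$\partial_z\Theta=\frac{B}{u^2+u'^2}\ge\frac{G}{f(z)(u^2+u'^2)}\ge\frac{f''(0)}{2f(z)}\ge c\lambda^{-3/2}.$$

For $z>z_*$, use $v$ in place of $u$ and drop the cubic terms. Then $B=1$ and $G=f(z)$ are constant, and the same bound follows. ∎

*Finding the state at given $\lambda$.* We have $\Theta(0,\lambda)=\pi$. At $z_*$, $v$ is the decaying solution of the linear equation. Sturm comparison with the $n$th Hermite function gives $\Theta(z_*,\lambda)\ge(n+1)\pi/2$ for $\lambda\ge2n+1$, with equality only at $\lambda=2n+1$. So Eq. (12) has exactly one admissible root $z_n(\lambda)$.

Bisection with values of $\Theta$ accurate to $\delta$ locates this root within $C\lambda^{3/2}\delta$. By Proposition 2, the state and its mass $N_n(\lambda)$ are then computable to accuracy $2^{-M}$ in $M^{O(1)}$ operations. By the same two results, they change by at most $\exp(L^{O(1)})\delta^c$ when $\lambda$ changes by $\delta$.

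*Matching the coupling.* An $n$-node state is the eigenfunction of $-\partial_x^2+x^2+u^2$ with $n$ nodes. On the span of the first $n+1$ Hermite functions, $\|\phi\|_\infty^2\le\sqrt{2n+1}\,\|\phi\|_2^2$. The min-max principle gives

$$2n+1<\lambda\le2n+1+N\sqrt{2n+1}. \tag{14}$$

Thus $N_n(2n+1)=0$, while $N_n(\lambda_+)\ge2g$ at $\lambda_+=(2n+1)(1+2g)$. On this bracket $L=O(\Lambda)$.

We bisect in $\lambda$ with approximate values of $N_n$. The ends of the bracket always enclose $2g$, up to the evaluation error. By the continuity bound, $\Lambda^{O(1)}$ steps produce $\tilde\lambda$ with $|N_n(\tilde\lambda)-2g|\le2\varepsilon g$. Then $\psi=u/\sqrt{N_n}$ solves Eq. (1) exactly, with $\tilde\mu=\tilde\lambda/2$ and $\tilde g=N_n/2$. It can be evaluated at any point to accuracy $\varepsilon/10$ in $\Lambda^{O(1)}$ operations. This proves part (a), apart from the conversion to a network.

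For part (b), Eq. (14) shows that every $n$-node state with coupling $g$ has $\lambda\le\lambda_+$. Rounding $\lambda$ to $\Lambda^{O(1)}$ digits gives an evaluation routine of the same cost and accuracy.

*Remark.* The change from $g$ to $\tilde g$ is rarely needed. Restrict to $g_0^{-1}\le g\le g_0$ and evaluate $\Lambda$ at $g_0$. Cut the bracket into $J=2^{\Lambda^{O(1)}}$ intervals, so short that $\mu$ and $u$ vary by much less than $\varepsilon/g_0$ on each. Continue the bisection until also $|N_n-2g|\le\varepsilon/J$. Each interval is mapped by $N_n$ onto an interval. Hence, for all $g$ outside a set of measure at most $\varepsilon$, the interval containing $\tilde\lambda$ also contains a state with coupling exactly $g$.

## IV. Interpretability

The construction yields an analytical form for every excited state. The nonnegative nodes split into $O(L^{5/2})$ consecutive blocks, where each of the $O(L^{3/2})$ nodes in the final stretch counts as its own block. On the block starting at node $j$,

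$$x_{j+k}\simeq\sum_{r<M}\binom kr\Delta^rx_j,\qquad P_{j+k}\simeq\sum_{r<M}\binom kr\Delta^rP_j , \tag{15}$$

with errors at most $\lambda^{O(1)}2^{-M}$. The coefficients are the position of a dark soliton, its squared slope, and their finite differences along the train. Each lobe is fixed by the node at its edge through Eq. (9). The outermost lobe is the square root of the piecewise polynomial $\rho_\Gamma$.

We now convert this form into a network by standard constructions. The state $\psi$ has Lipschitz constant $2^{O(\Lambda)}$ and is smaller than $\varepsilon/10$ outside $[-X,X]$, where $X=2^{O(\Lambda)}$. It is therefore enough to evaluate it on a grid indexed by $O(\Lambda)$ bits. The evaluation routine runs in time $\Lambda^{O(1)}$, so it unrolls, in time $\Lambda^{O(1)}$, into a Boolean circuit of that size.

*From the circuit to a ReLU network.* ReLU neurons realize gates exactly, since ${\rm NAND}(a,b)=1-{\rm ReLU}(a+b-1)$. After clipping the input to $[-X,X]$, we extract its binary digits one at a time with a steep ramp and a subtraction. The extraction is exact unless the input lies within a tenth of a grid spacing of a grid point.

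Following Ref. [20], we run three copies, with inputs shifted by $0$ and $\pm\frac13$ of a spacing. At most one copy fails. The median of the three outputs, itself a small ReLU network, is therefore accurate for every $x$.

*From ReLU to tanh.* A first neuron $A\tanh(x/A)$, with $A=2^{O(\Lambda)}$ large, confines the input to a bounded range. It changes the input negligibly on $[-X,X]$ and keeps the tails in the tails. Next we use

$${\rm ReLU}(t)=\tfrac12t\,(1+\tanh(t/h))+O(h),$$

$$t=\frac{\tanh ht}{h}+O(h^2|t|^3),\qquad t^2=\frac{\tanh(1+ht)+\tanh(1-ht)-2\tanh1}{h^2\tanh''(1)}+O(h^2t^4),$$

and express products through squares, as in Ref. [21]. Each ReLU neuron becomes a tanh subnetwork of fixed size. The ReLU network has size $\Lambda^{O(1)}$ and weights at most $2^{\Lambda^{O(1)}}$. Its intermediate values and error amplification are therefore at most $2^{\Lambda^{O(1)}}$, and step sizes $h=2^{-\Lambda^{O(1)}}$ suffice. The resulting weights have $\Lambda^{O(1)}$ digits. This completes the proof of the Theorem. ∎

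The dependence on $n$ is optimal up to the exponent. In a tanh network with $r$ neurons, the derivative of each neuron is a polynomial of degree at most $2r$ in that neuron and the earlier ones. Khovanskii's theorem [22] then bounds the number of simple zeros of the output by $2^{r(r-1)/2}(2r+1)^r$. A small shift of the output bias makes all sign changes simple. Any network that reproduces $n$ sign changes thus needs $r\ge c\sqrt{\ln n}$.

## V. Conclusion and Outlooks

Compact NNQS exist at every excitation level and coupling of the harmonically trapped 1D GPE, and they can be found in time polynomial in the length of the input. Compared with Ref. [8], a convex problem and two bisections replace the overlap penalties and the continuation. A uniform error bound replaces the single fitted example. The cost grows polylogarithmically in $n$, whereas methods that resolve each node grow at least linearly.

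The result is asymptotic. We have not optimized the exponents and do not claim a speed advantage for small $n$. The network is deep, has large weights and is constructed directly, so the Theorem does not show that gradient training finds it. We have also not proved that $N_n$ is monotone in $\lambda$, which is why part (a) allows a relative change $\varepsilon$ in the coupling.

Two extensions appear natural. Equation (15) could supply initial data with very many solitons for studies of chaotic dynamics [2,8]. The estimates of Secs. II and III B are local and may carry over to other analytic single-well traps, where Lemma 5 would need a substitute.
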